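\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{openproblem}[theorem]{Open Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\new\def\vt{\vartheta}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dv}{div}

\title[$p$-harmonic maps and the equatorial threshold]{Regularity of minimizing $p$-harmonic maps into spheres and the equatorial threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

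\begin{document}

\begin{abstract}
We prove that minimizing $p$-harmonic maps $B^3\to\S^3$ are regular for all $p\ge\frac{10}{9}$; the best previous range was $p\ge\frac{7-\sqrt{17}}2\approx1.438$. For maps $B^n\to\S^n$ and $p\ge2$, we prove regularity whenever $p>n-4+\frac4n$. This covers all $p\ge2$ for $n\le5$, and it settles the case $p\in[n-1,n)$, left open by Mazowiecka and Mi\'skiewicz, in every dimension $n\ge3$. We then examine the natural guess that regularity holds exactly when the equatorial map is unstable, that is, for $p>n-2\sqrt{n-1}$. We prove it for $p\ge 2$ and target spheres of large dimension, and we disprove it for maps $B^n\to\S^n$ with $n$ large.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns \emph{minimizing $p$-harmonic maps} into spheres, that is, maps which minimize
\[
E_p(u):=\int_{B^n}|\nabla u|^p\,dx,\qquad u\in W^{1,p}(B^n,\S^k),\quad 1<p<\infty,
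\]
among sphere-valued maps with the same trace. We call such a map \emph{regular} if it is locally $C^{1,\alpha}$. By Schoen--Uhlenbeck \cite{SU1} and Hardt--Lin \cite{HL}, minimizers are regular off a closed set of dimension at most $n-\lfloor p\rfloor-1$, and everywhere if $p\ge n$. For $p<n$ and $k=n-1$, topology can force a singularity. Thus $k=n$ is the first case in which full regularity can be expected.

For $p=2$ this case is now understood. Minimizers $B^n\to\S^n$ are regular for $n\le6$, by Schoen--Uhlenbeck \cite{SU3}, Okayasu \cite{Ok} and the recent work of Li \cite{Li}. For $n\ge7$, J\"ager and Kaul \cite{JK} showed that the singular \emph{equatorial map} $x\mapsto(x/|x|,0)$ is a minimizer.

For other exponents, the early results of Xin--Yang \cite{XY} and Nakauchi \cite{Na} require larger targets. The case $B^3\to\S^3$ was taken up by Gastel \cite{Ga}, who related it to Cosserat elasticity and treated $p\in[2,\frac{32}{15}]$. Mazowiecka and Mi\'skiewicz \cite{MM} obtained regularity for $p\in[2,2.366]\cup[2.961,3]$, and together with Gastel \cite{GMM} they enlarged the first interval to $[2,2.642]$. The best result to date is due to Mazowiecka, Mi\'skiewicz and Tokarczuk.

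\begin{theorem}[\cite{MMT}]
Minimizing $p$-harmonic maps $B^3\to\S^3$ are regular if $p\ge\frac{7-\sqrt{17}}2\approx1.438$.
\end{theorem}

Less is known in higher dimensions. In \cite{MM}, regularity of minimizers $B^n\to\S^n$ is proved for $p$ sufficiently close to $n$, and the range $p\in[n-1,n)$ is recorded as open. There is also the following criterion, in which $\kappa(p,n-1)\in(1,2]$ is the optimal Kato constant.

\begin{theorem}[\cite{GMM}]
Let $2\le p<\min(n,k)$. Minimizing $p$-harmonic maps $B^n\to\S^k$ are regular if
\begin{align}
k(n-p)^2&<4(n-1)(k-p),\label{eq:cond}\\
\kappa(p,n-1)+p-2&\ge\frac{(k+p-2)(n-2)}{(k-p)(n-1)}.\label{eq:extra}
\end{align}
\end{theorem}

For $k=n$, condition \eqref{eq:extra} fails as $p$ approaches $n$. For example, when $n=k=4$ it allows only $p\le2.8685\ldots$. Our first result goes beyond both theorems.

\begin{theorem}\label{th:main}
Every minimizing $p$-harmonic map $B^n\to\S^n$ is regular in each of the following cases:
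\begin{enumerate}[label=(\alph*)]
\item $n=3$ and $p\ge\frac{10}9$;
\item $n\ge3$, $p\ge2$ and $p>n-4+\frac4n$.
\end{enumerate}
In particular, regularity holds for all $p\ge2$ if $n\le5$, and for all $p\ge n-3$ if $n\ge5$.
\end{theorem}

Part (b) is a special case of Theorem \ref{th:near-n}, which removes \eqref{eq:extra} for all $k\ge n$. It also gives the optimal bound for the singular set when $2\le p<k\le p+3$ (Corollary \ref{cor:sing}).

What should the optimal range be? The equatorial map is unstable for $n-2\sqrt{n-1}<p<n$ \cite[Lemma 3.1]{MM}, and it is minimizing for $2\le p\le n-2\sqrt{n-1}$ (see \cite{Hong} and Lemma \ref{le:equator}). For $p=2$ it decides the regularity problem, and it is natural to guess that it does so for every $p\ge2$. Our second result shows that the answer depends on the target.

\begin{theorem}\label{th:threshold}\leavevmode
\begin{enumerate}[label=(\alph*)]
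\item For every $n\ge3$ there is $k_0(n)$ such that, for $k\ge k_0(n)$ and $p\ge2$, all minimizing $p$-harmonic maps $B^n\to\S^k$ are regular if and only if $p>n-2\sqrt{n-1}$.
\item There are $\delta>0$ and $n_0$ such that, for $n\ge n_0$ and $2\le p\le n-(2-\delta)\sqrt n$, some minimizing $p$-harmonic map $B^n\to\S^n$ is discontinuous at the origin.
\end{enumerate}
\end{theorem}

We do not determine the exact range for $k=n$. In particular, the case $n=3$, $1<p<\frac{10}9$ remains open; see Open Problem \ref{op}.

\medskip
{\bf Outline of the proofs.}
The regularity statements follow the scheme of \cite{SU3}, in which tangent maps are excluded by comparing a stability inequality with a Bochner formula. From \cite{GMM,MMT} we take the idea of weighting both with a free power of $|\nabla u|$. From \cite{MM} we take the idea of linking them by a mixed Kato inequality. For Theorem \ref{th:main}(b) we find a version of that inequality valid in all dimensions, together with a matching weight.

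The other two regularity statements need different variations. For Theorem \ref{th:main}(a) we use the single field $|\nabla u|^{-p}\,\partial_1u\times\partial_2u$. It is normal to the image, like the usual variation of a minimal hypersurface. It also vanishes where $\nabla u$ has rank one, which is the configuration that limits the estimates of \cite{MMT}. For Theorem \ref{th:threshold}(a) we use an approximate normal projection. That averaging equally over all target directions is wasteful was stressed for $p=2$ in \cite{Li}, where other test fields are used.

The singular minimizers of Theorem \ref{th:threshold}(b) are cones over joins in the sense of Smith \cite{Sm}; see \cite{Fa} for equivariant $p$-harmonic maps. We join the identity of $\S^{n-5}$ with a quadratic map $\S^3\to\S^4$. For large $n$, only nearly constant variations could lower the energy of this cone. Unlike the equatorial map, however, the join does not take values in a hyperplane. Every nearly constant variation therefore changes $|\nabla u|$ to first order, and the strict convexity of $t\mapsto t^{p/2}$ makes this too expensive.

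\medskip
{\bf Plan of the paper.} Section \ref{s:prelim} collects the basic tools. Parts (b) and (a) of Theorem \ref{th:main} are proved in Sections \ref{s:near-n} and \ref{s:below2}. Parts (a) and (b) of Theorem \ref{th:threshold} are proved in Sections \ref{s:large} and \ref{s:singular}.

\section{Preliminaries}\label{s:prelim}

\subsection{Tangent maps}
Minimizers solve
\begin{equation}\label{eq:EL}
-\dv(|\nabla u|^{p-2}\nabla u)=|\nabla u|^pu
\end{equation}
weakly. A \emph{$p$-minimizing tangent map} is a $0$-homogeneous map on $\R^j$ which minimizes $E_p$ on every ball.

\begin{theorem}[{\cite[Theorem 4.5]{HL}}]\label{th:HL}
Suppose that all $p$-minimizing tangent maps $\R^j\to\S^k$ with $j\le n$ are constant; this is automatic for $j\le p$. Then the singular set of a minimizer $B^N\to\S^k$ is empty if $N\le n$, is discrete if $N=n+1$, and has Hausdorff dimension at most $N-n-1$ if $N>n+1$.
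\end{theorem}

\begin{definition}
Let $p<m+1$. A \emph{link} is a non-constant $C^{1,\alpha}$ map $u\colon\S^m\to\S^k$ whose $0$-homogeneous extension is a $p$-minimizing tangent map.
\end{definition}

A non-constant minimizing tangent map of least dimension has a discrete singular set. By homogeneity it is regular off the origin. Hence, to verify the hypothesis of Theorem \ref{th:HL}, it suffices to \emph{exclude links with $p<m+1\le n$}.

\subsection{Bochner and stability inequalities}
Let $u$ be a link, with $m\le k$. It solves \eqref{eq:EL} on $\S^m$, and by Schauder theory it is smooth on $\Omega:=\{\nabla u\ne0\}$. Integrals involving a link are taken over $\Omega$. With $\nabla^2u$ the covariant Hessian, which takes values in $T_u\S^k$, we write
\[
f:=|\nabla u|,\quad L:=\nabla\log f,\quad H:=\frac{\nabla^2u}{f},\quad T:=\frac{\nabla u^T\nabla u}{f^2},\quad h:=\frac{(m+1-p)^2}4.
\]
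Then $|L|\le|H|$, $T\ge0$ and $\operatorname{tr}T=1$, so $|T|^2\ge\frac1m$. We also put
\[
\cA:=|L|^2+(p-2)\langle TL,L\rangle,\qquad \cB_q:=|H|^2+(p-2)|L|^2+(q-p)\cA,
\]
and note that $\cA\ge\min(1,p-1)|L|^2$.

At a given point, the singular value decomposition provides orthonormal bases in which $\partial_iu=f\alpha_iE_i$, with $\alpha_i\ge0$ and $\sum\alpha_i^2=1$. Then $T=\operatorname{diag}(\alpha_i^2)$, and the definition of $L$ and equation \eqref{eq:EL} give
\begin{equation}\label{eq:frames}
L_i=\sum_j\alpha_jH^j_{ij},\qquad \sum_jH^i_{jj}=-(p-2)\alpha_iL_i\quad(i\le m),\qquad \sum_jH^i_{jj}=0\quad(i>m).
\end{equation}

The next lemma is a variant of estimates in \cite{GMM,MMT}.

\begin{lemma}\label{le:basic}
Let $u$ be a link. Let $q=p-2+2\theta\ge0$, and suppose that $\cB_q\ge c|L|^2$ on $\Omega$ for some $c>0$. Then the following hold.
\begin{enumerate}[label=(\alph*)]
\item Bochner inequality:
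\[
\int f^q\cB_q\le\int f^q\big((1-|T|^2)f^2-(m-1)\big).
\]
\item Stability inequality: if $\vp\in C^\infty(\Omega,\R^{k+1})$ satisfies $\vp\cdot u=0$, $|\vp|\le Cf^\theta$ and $|\nabla\vp|\le Cf^\theta(1+|H|)$, then
\[
\int f^{p-2}\Big(|\nabla\vp|^2+(p-2)\frac{(\nabla u\cdot\nabla\vp)^2}{f^2}+(h-f^2)|\vp|^2\Big)\ge0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
On $\Omega$ the tension field is $\tau=-(p-2)\nabla u\,L$. The Bochner formula for maps between unit spheres reads
\[
\tfrac12\Delta f^2=|\nabla^2u|^2+\dv(\nabla u^T\tau)-|\tau|^2+(m-1)f^2-(1-|T|^2)f^4.
\]
Substituting $\tau$ and multiplying by $f^{q-2}$, we obtain
\[
\dv\big(f^q(L+(p-2)TL)\big)=f^q\big(\cB_q+m-1-(1-|T|^2)f^2\big).
\]
Let $\chi$ be smooth and non-decreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Multiply by $\chi(f/\delta)$, which has compact support in $\Omega$, and integrate. The left side becomes $-\int\delta^{-1}\chi'(f/\delta)f^{q+1}\cA\le0$. Letting $\delta\to0$ and using Fatou's lemma gives (a). Since $|H|^2\le\cB_q+C|L|^2\le C\cB_q$, we also get $\int f^q|H|^2<\infty$.

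For (b), suppose first that $\vp$ has compact support in $\Omega$. The second variation of the tangent map in the direction $\zeta(|x|)\vp(x/|x|)$, with $\zeta\in C_c^\infty(0,\infty)$, is non-negative. In polar coordinates this is the stated inequality with $h$ replaced by
\[
\int_0^\infty\zeta'^2r^{m+2-p}\,dr\Big/\int_0^\infty\zeta^2r^{m-p}\,dr.
\]
The infimum of this quotient is $h$, by the sharp Hardy inequality. For general $\vp$, apply this to $\chi(f/\delta)\vp$. As $|\nabla(\chi(f/\delta))|\le C|H|$, the integrands are dominated by $Cf^q(1+|H|^2)$, and we may let $\delta\to0$.
\end{proof}

\section{Regularity for \texorpdfstring{$p$ close to $n$}{p close to n}}\label{s:near-n}

\begin{theorem}\label{th:near-n}
Let $2\le p<n\le k$ and $k(n-p)^2<4(n-1)(k-p)$. Then there are no links $\S^m\to\S^k$ with $m+1\le n$. In particular, minimizing $p$-harmonic maps $B^n\to\S^k$ are regular.
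\end{theorem}

For $k=n$ the condition reads $n-p<4-\frac4n$, so this proves Theorem \ref{th:main}(b). The pointwise ingredient is the following. Throughout this section and the next two,
\[
\eps:=\frac{m-p}{m-1},\qquad \eps_+:=\max(\eps,0)<1.
\]

\begin{lemma}[Mixed Kato inequality]\label{le:kato}
For a link with $p\ge2$ we have
\[
|H|^2+(p-2)|L|^2\ge(2-\eps_+)\cA\quad\text{on }\Omega.
\]
Equivalently, $\cB_{p-2+2\theta}\ge(2\theta-\eps_+)\cA$ for every $\theta$.
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{th:near-n}]
Let $u$ be a link with $p<m+1\le n$. The convex function $j\mapsto k(j-p)^2-4(j-1)(k-p)$ is negative at $j=p$ and at $j=n$, hence also at $j=m+1$. Thus $kh<m(k-p)$. Choose
\[
\theta:=\frac{m(k-p)}{(m-1)k},\qquad q:=p-2+2\theta.
\]
Since $k>\max(m,p)$, we have $\theta>\eps_+$. So $\cB_q\ge\theta\cA$, and Lemma \ref{le:basic} applies.

Let $P:=I-u\otimes u$ and $\vp_a:=f^\theta Pe_a$ for $a=1,\dots,k+1$. We have $|P|^2=k$, $|\nabla P|^2=2f^2$ and $\nabla u\cdot\nabla\vp_a=f^\theta(\theta\nabla u^a\cdot L-f^2u^a)$. Summing the stability inequalities over $a$ gives
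\[
0\le\int f^q\Big(\theta^2\big(k|L|^2+(p-2)\langle TL,L\rangle\big)-(k-p)f^2+kh\Big).
\]
The first term in the bracket is at most $k\theta^2\cA\le k\theta\cB_q$. The Bochner inequality and $|T|^2\ge\frac1m$ give
\[
k\theta\int f^q\cB_q\le k\theta\,\frac{m-1}m\int f^q(f^2-m)=(k-p)\int f^q(f^2-m).
\]
Therefore $0\le(kh-m(k-p))\int f^q<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:kato}]
We split the Hessian and rotate the variables as in \cite{MM,GMM}. In the bases of \eqref{eq:frames},
\[
|H|^2+(p-2)|L|^2\ge\sum_{i=1}^mK_i,\qquad K_i:=\sum_j(H^i_{jj})^2+2\sum_{j\ne i}(H^j_{ij})^2+(p-2)L_i^2.
\]
Fix $i$, and put $\alpha=\alpha_i$, $\beta=\sqrt{1-\alpha^2}$, $x=H^i_{ii}$ and $z=L_i$. By Cauchy--Schwarz, $z=\alpha x+\beta y$ for some $y$ with $y^2\le\sum_{j\neq i}(H^j_{ij})^2$. Set $w=\beta x-\alpha y$, so that $x=\alpha z+\beta w$ and $y=\beta z-\alpha w$. By \eqref{eq:frames},
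\begin{equation}\label{eq:block}
\begin{split}
K_i&\ge x^2+2y^2+\frac{(x+(p-2)\alpha z)^2}{m-1}+(p-2)z^2\\
&=\big((p-1)(2-\eps)\alpha^2+p\beta^2\big)z^2-2\eps\alpha\beta zw+\Big(2\alpha^2+\frac{m}{m-1}\beta^2\Big)w^2.
\end{split}
\end{equation}
Since $2\eps\alpha\beta zw\le2\alpha^2w^2+\frac12\eps^2\beta^2z^2$, it follows that
\[
K_i\ge\big((p-1)(2-\eps)\alpha^2+(p-\tfrac12\eps^2)\beta^2\big)z^2.
\]
We claim that $p-\frac12\eps^2\ge2-\eps_+$. This is clear if $0\le\eps<1$. If $\eps<0$, then $2\le m<p<m+1$, so $|\eps|\le\min(1,p-2)$, and the claim follows again. Hence
\[
K_i\ge(2-\eps_+)\big(1+(p-2)\alpha_i^2\big)L_i^2,
\]
and we sum over $i$.
\end{proof}

\begin{corollary}\label{cor:sing}
Let $2\le p<k\le p+3$ and $N\ge k+1$. The singular set of a minimizing $p$-harmonic map $B^N\to\S^k$ has dimension at most $N-k-1$, and this bound is attained.
\end{corollary}

\begin{proof}
We have $k-p\le\min(3,k-2)<4-\frac4k$, so Theorems \ref{th:near-n} and \ref{th:HL} apply with $n=k$. A minimizer $B^{k+1}\to\S^k$ with the identity as its trace must be singular, for degree reasons. By Fubini's theorem it remains minimizing after adding $N-k-1$ variables on which it does not depend.
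\end{proof}

\section{Regularity for \texorpdfstring{$p$}{p} below 2}\label{s:below2}

Together with Theorem \ref{th:near-n}, the next result proves Theorem \ref{th:main}(a).

\begin{theorem}\label{th:below2}
If $\frac{10}9\le p<2$, then minimizing $p$-harmonic maps $B^3\to\S^3$ are regular.
\end{theorem}

For a link $u\colon\S^2\to\S^3$, define on $\Omega$
\[
\vp:=f^{-p}\,\partial_1u\times\partial_2u.
\]
Here the derivatives are taken in any positively oriented orthonormal frame, and $\times$ is the cross product of $T_u\S^3$.

\begin{lemma}\label{le:normal}
Let $\frac{10}9\le p<2$ and $q:=2-p$. Then, on $\Omega$,
\[
\cB_q\ge q(1-q)|L|^2,\qquad f^{p-2}|\vp|^2=f^q\det T,\qquad 2f^{p-2}|\nabla\vp|^2\le f^q\cB_q.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:below2}]
We must exclude links with $m=1$ and $m=2$. In both cases $h<1$.

If $m=1$, then \eqref{eq:EL} shows that $|f^{p-2}u'|$ is constant. So $u$ traverses a great circle with constant speed $f\ge1$. A constant unit vector orthogonal to the plane of this circle violates the stability inequality.

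If $m=2$, apply Lemma \ref{le:basic} with $q=\theta=2-p$ to the field $\vp$. Its hypotheses follow from Lemma \ref{le:normal}. The term containing $p-2$ in the stability inequality is non-positive, and $1-|T|^2=2\det T$. Hence
\[
0\le\int f^q\Big(\frac12\cB_q+(h-f^2)\det T\Big)\le\int f^q\Big(h\det T-\frac12\Big).
\]
The last integral is negative, because $\det T\le\frac14$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:normal}]
We work in the bases of \eqref{eq:frames}. Up to a sign, $\vp=f^q\alpha_1\alpha_2E_3$, which gives the middle identity. Since $\vp\cdot\partial_iu=0$, the derivative $\partial_i\vp$ is tangent to $\S^3$. The cross product is parallel, so up to the same sign
\[
f^{-q}\partial_i\vp=\big(\alpha_2H^1_{i1}+\alpha_1H^2_{i2}-p\alpha_1\alpha_2L_i\big)E_3-\alpha_2H^3_{i1}E_1-\alpha_1H^3_{i2}E_2.
\]
Denote the coefficient of $E_3$ by $N_i$. The $2\times2$ matrix $H^3$ is symmetric and traceless, so its columns have equal length. Thus
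\[
2f^{p-2-q}|\nabla\vp|^2=|H^3|^2+2N_1^2+2N_2^2,\qquad \cB_q=|H^3|^2+B_1+B_2,
\]
where $B_i:=K_i+(q-p)(1-q\alpha_i^2)L_i^2$.

Fix $i$ and let $j$ be the other index. Use the variables of \eqref{eq:block}, with $y=H^j_{ij}$. For $m=2$ that formula is an identity for every $p$, and $\eps=q$. Writing $\sigma=\alpha\beta$ and $D=\alpha^2-\beta^2$, we get
\[
B_i=q(1-q\alpha^2)z^2-2q\sigma zw+2w^2,\qquad N_i=\beta x+\alpha y-p\sigma z=q\sigma z-Dw.
\]
Minimizing over $w$ gives $B_i\ge q(1-q\alpha^2-\frac q2\sigma^2)z^2\ge q(1-q)z^2$, which proves the first claim. Next, $D^2+4\sigma^2=1$ and $\alpha^2=\frac{1+D}2$, so
\[
\alpha^2+2\sigma^2+\tfrac18(2D-1)^2=\tfrac98.
\]
Therefore
\begin{align*}
B_i-2N_i^2&=\big(q-q^2\alpha^2-2q^2\sigma^2\big)z^2+2q\sigma(2D-1)zw+8\sigma^2w^2\\
&=q\Big(1-\frac98q\Big)z^2+8\Big(\sigma w+\frac{q(2D-1)}8z\Big)^2.
\end{align*}
This is non-negative, since $0<q\le\frac89$.
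\end{proof}

\section{The equatorial map and large target spheres}\label{s:large}

The ``only if'' part of Theorem \ref{th:threshold}(a) is a known fact, going back to \cite{JK,Hong}. We recall its proof because Section \ref{s:singular} refines it.

\begin{lemma}\label{le:equator}
If $k\ge n$ and $2\le p\le n-2\sqrt{n-1}$, then $u=(x/|x|,0)\colon B^n\to\S^k$ is minimizing.
\end{lemma}

\begin{proof}
Let $v$ be a competitor, and put $\vp=v-u$ and $f=|\nabla u|=\sqrt{n-1}/|x|$. Testing \eqref{eq:EL} with $\vp$ and using $2u\cdot\vp=-|\vp|^2$, we get
\begin{equation}\label{eq:difference}
\int f^{p-2}\big(|\nabla v|^2-f^2\big)=\int f^{p-2}\big(|\nabla\vp|^2-f^2|\vp|^2\big).
\end{equation}
By convexity of $t^{p/2}$, the difference $E_p(v)-E_p(u)$ is at least $\frac p2$ times the left side. The right side is non-negative by Hardy's inequality $\int|x|^{2-p}|\nabla\vp|^2\ge\frac{(n-p)^2}4\int|x|^{-p}|\vp|^2$.
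\end{proof}

Condition \eqref{eq:cond} approaches the equatorial threshold as $k\to\infty$, but does not reach it for any fixed $k$. To reach it, we use test fields that are exactly normal when $u$ is equatorial.

\begin{proof}[Proof of Theorem \ref{th:threshold}(a)]
Let $p\ge2$ with $n-2\sqrt{n-1}<p<n$, and let $k\ge n$. Let $u$ be a link with $p<m+1\le n$. Convexity of $j\mapsto(j-p)^2-4(j-1)$ gives $h<m$. Below, $C$ depends only on $n$. Put
\[
\rho:=|T-\tfrac1mI|\le1,\qquad J:=\int f^p(f^2-m).
\]

\textsc{Step 1.} By Lemma \ref{le:kato}, Lemma \ref{le:basic} applies with $q=p$ and with $q=p-1$. Since $|T|^2=\frac1m+\rho^2$, the first choice gives
\begin{equation}\label{eq:J1}
\int f^p\big(|H|^2+\rho^2f^2\big)\le\frac{m-1}mJ.
\end{equation}
In particular $J\ge0$. The second choice gives $\int f^{p-1}(f^2-m)\ge0$, whence
\[
J\ge\int f^{p-1}(f-\sqrt m)(f^2-m)\ge\int f^p(f-\sqrt m)^2.
\]
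As $m\rho^2\le2\rho^2f^2+2(f-\sqrt m)^2$, we conclude that
\begin{equation}\label{eq:J2}
\int f^p\big(|H|^2+\rho^2f^2+\rho^2\big)\le CJ.
\end{equation}

\textsc{Step 2.} Let $\Xi:=I-u\otimes u-mf^{-2}\nabla u\nabla u^T$. This matrix annihilates $u$. On $T_u\S^k$ its eigenvalues are the numbers $1-m\alpha_i^2$, together with $1$ repeated $k-m$ times. Thus
\[
|\Xi|^2=k-m+m^2\rho^2,\qquad |\Xi\nabla u|\le m\rho f,\qquad \big|\nabla|\Xi|^2\big|\le C|H|.
\]
Differentiating $\Xi u=0$ shows that
\[
\partial_i\Xi=D_i\Xi-(\Xi\partial_iu)\otimes u-u\otimes(\Xi\partial_iu),
\]
where the covariant derivative $D\Xi=-mD(f^{-2}\nabla u\nabla u^T)$ is bounded by $C|H|$. Hence $|\nabla\Xi|^2\le C(|H|^2+\rho^2f^2)$. For $\vp_a:=f\,\Xi e_a$ we obtain
\begin{align*}
f^{-2}\sum_a|\nabla\vp_a|^2&=|L|^2|\Xi|^2+L\cdot\nabla|\Xi|^2+|\nabla\Xi|^2\le(k-m)|L|^2+C(|H|^2+\rho^2f^2),\\
f^{-4}\sum_a(\nabla u\cdot\nabla\vp_a)^2&=f^{-2}\Big|\Xi\nabla u\,L+\sum_i(\partial_i\Xi)\partial_iu\Big|^2\le C(|H|^2+\rho^2f^2).
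\end{align*}
Sum the stability inequalities over $a$, and use \eqref{eq:J2}, $|L|\le|H|$ and \eqref{eq:J1}. This gives
\[
0\le(k-m)\int f^p\big(|L|^2-f^2+h\big)+CJ\le\Big(C-\frac{k-m}m\Big)J-(k-m)(m-h)\int f^p.
\]
The right side is negative once $k\ge(C+1)n$, a contradiction.
\end{proof}

\section{Singular minimizers beyond the equatorial threshold}\label{s:singular}

In this section $s:=n-p$ and $h:=s^2/4$. Integrals with no indicated measure are taken with respect to the uniform \emph{probability} measure on $\S^{n-1}$.

Suppose that Theorem \ref{th:threshold}(b) is false. By Lemma \ref{le:equator}, there is then a sequence of pairs $(n,p)$, with $p<n$ and
\begin{equation}\label{eq:regime}
n\to\infty,\qquad h/n\to1,
\end{equation}
for which all minimizers $B^n\to\S^n$ are continuous at the origin. So it suffices to prove the following.

\begin{proposition}\label{pr:cone}
For infinitely many terms of any sequence \eqref{eq:regime}, there is a non-constant $0$-homogeneous minimizing $p$-harmonic map $B^n\to\S^n$.
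\end{proposition}

From now on we fix such a sequence and discard finitely many terms whenever necessary. The constants $c,C>0$ do not depend on $n$. Note that $p/n\to1$ and $p<n-4$.

\subsection{The candidate}
Consider the map
\[
V\colon\S^3\subset\mathbb C^2\to\S^4,\qquad V(\zeta)=\big(|\zeta_1|^2-|\zeta_2|^2,\ \sqrt2\,\zeta_1\zeta_2,\ \sqrt2\,\zeta_1\overline{\zeta_2}\big).
\]
Its five real components are linearly independent harmonic quadratic polynomials. Hence $-\Delta V=8V$ and $|\nabla V|^2=8$.

Write points of $\S^{n-1}$ as $(\xi\cos\vt,\zeta\sin\vt)$, with $\xi\in\S^{n-5}$, $\zeta\in\S^3$ and $\vt\in[0,\frac\pi2]$. A function $\gamma(\vt)$ defines a map
\[
u_\gamma:=\big(\xi\cos\gamma,\ V(\zeta)\sin\gamma\big)\colon\S^{n-1}\to\S^n,
\]
for which
\[
|\nabla u_\gamma|^2=F_\gamma^2:=\gamma'^2+(n-5)\frac{\cos^2\gamma}{\cos^2\vt}+8\frac{\sin^2\gamma}{\sin^2\vt}.
\]
The density of $\vt$ is proportional to $\mu:=\cos^{n-5}\vt\,\sin^3\vt$. So the density of $r=\sqrt n\,\vt$ converges locally uniformly to $\frac12r^3e^{-r^2/2}$. We put $\Sigma_R:=\{\vt\le R/\sqrt n\}$.

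\begin{lemma}\label{le:join}
After passing to a subsequence, there are functions $g$, smooth on $(0,\frac\pi2)$ with $0<g\le\vt$, such that $u:=u_g$, $f:=F_g$ and $W:=(f^2/n)^{(p-2)/2}$ have the following properties.
\begin{enumerate}[label=(\alph*)]
\item The map $u\in W^{1,p}(\S^{n-1},\S^n)$ solves \eqref{eq:EL} weakly, and $\int f^p\le(n+4)^{p/2}$.
\item For each fixed $R$ and large $n$, we have $n-5\le f^2\le n+C_R$ on $\Sigma_R$, and the operator norm of $\nabla u$ is at most $C_R$ there. In particular, $W$ lies between two positive constants on $\Sigma_R$.
\item There are $R\ge4$ and $c>0$ such that, for every unit vector $e\in\R^{n+1}$,
\[
\int_{\Sigma_R}\frac{Z^2}{1+|Z|}\ge c,\qquad\text{where } Z:=\sqrt n\,e\cdot u.
\]
\item Let $\gamma$ be Lipschitz, equal to $0$ on $[0,\vt_0]$ for some $\vt_0>0$, and equal to $\frac\pi2$ near $\frac\pi2$. Put $\cL(\vp):=\int W(|\nabla\vp|^2-f^2|\vp|^2)$. Then for all $\vp\in W^{1,p}\cap L^\infty$,
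\[
\cL(\vp)+\int WF_\gamma^2|\vp|^2\ge\int_{\{\vt<\vt_0\}}W\,|\nabla\vp-\vp\otimes\nabla\log\cos g|^2.
\]
\end{enumerate}
\end{lemma}

Minimality of the cone over $u$ will follow from an inequality on a single sphere. In it, $z$ plays the role of the radial derivative.

\begin{lemma}\label{le:slice}
The following holds for large $n$. Let $v\in W^{1,p}(\S^{n-1},\S^n)$, $z\in L^p(\S^{n-1},\R^{n+1})$ and $\vp:=v-u$. If $ph\int f^{p-2}|\vp|^2\le\int f^p$, then
\begin{equation}\label{eq:slice}
\int\Big(\big(|z|^2+|\nabla v|^2\big)^{p/2}-f^p\Big)\ge\frac{ps}4\int f^{p-2}\big(2\vp\cdot z-s|\vp|^2\big).
\end{equation}
\end{lemma}

We postpone the proofs of the two lemmas and first conclude the argument.

\begin{proof}[Proof of Proposition \ref{pr:cone}]
Let $v\in W^{1,p}(B^n,\S^n)$ have trace $u$, and write $v_t:=v(e^{-t}\,\cdot)$ on $\S^{n-1}$. Let $\mathcal D(t)$ be the left side of \eqref{eq:slice} for $v_t$ and $z=\partial_tv_t$. Then
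\[
E_p(v)-E_p\big(u(x/|x|)\big)=|\S^{n-1}|\int_0^\infty e^{-st}\mathcal D(t)\,dt.
\]
The curve $t\mapsto v_t\in L^p$ is locally absolutely continuous on $[0,\infty)$. Hence so is $N(t):=\int f^{p-2}|v_t-u|^2$, and $N(0)=0$. As long as $phN\le\int f^p$, Lemma \ref{le:slice} says that
\[
e^{-st}\mathcal D(t)\ge\frac{ps}4\big(e^{-st}N(t)\big)'.
\]
If this condition holds for all $t$, then $\int_0^{t_0}e^{-st}\mathcal D\,dt\ge0$ for every $t_0$, and we are done.

Otherwise, let $t_0$ be the first time at which $phN=\int f^p$. For $t>t_0$ we use the trivial bound $\mathcal D\ge-\int f^p$. Since $h=s^2/4$,
\[
\int_0^\infty e^{-st}\mathcal D(t)\,dt\ge e^{-st_0}\Big(\frac{ps}4N(t_0)-\frac1s\int f^p\Big)=0.\qedhere
\]
\end{proof}

\subsection{The inequality on a sphere}
\begin{proof}[Proof of Lemma \ref{le:slice}]
Suppose that \eqref{eq:slice} fails along a subsequence. Put
\[
Y:=|z|^2+|\nabla v|^2-f^2,\qquad \Psi(X):=(1+X)^{p/2}-1-\tfrac p2X\ge0,\qquad \lambda^2:=n\int W|\vp|^2.
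\]
Identity \eqref{eq:difference} holds on $\S^{n-1}$, by Lemma \ref{le:join}(a). After division by $\frac p2n^{(p-2)/2}$, the failure of \eqref{eq:slice} therefore reads
\begin{equation}\label{eq:fail}
\int W\Big(\frac{2f^2}p\Psi(Y/f^2)+\big|z-\tfrac s2\vp\big|^2\Big)+\cL(\vp)+h\int W|\vp|^2<0.
\end{equation}
In particular $\lambda>0$. The hypothesis on $\vp$ and Lemma \ref{le:join}(a) give
\[
\lambda^2\le\frac{n^2}{ph}\Big(1+\frac4n\Big)^{p/2}\le C.
\]
Fix $R$ as in Lemma \ref{le:join}(c), and let $\Sigma:=\Sigma_{2R}$.

\textsc{Step 1: small quantities on $\Sigma$.}
Apply Lemma \ref{le:join}(d) with $\gamma$ increasing linearly from $0$ to $\frac\pi2$ on $[n^{-1/4},2n^{-1/4}]$. Then $F_\gamma^2\le n+C\sqrt n=h+o(n)$. On $\Sigma$ we have $|\nabla\log\cos g|\le C/\sqrt n$. So \eqref{eq:fail} and Lemma \ref{le:join}(b) imply
\begin{equation}\label{eq:small}
\int_\Sigma\Big(\Psi(Y/f^2)+\big|z-\tfrac s2\vp\big|^2+|\nabla\vp|^2\Big)=o(\lambda^2).
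\end{equation}
The function $\Psi$ is convex, $\Psi(0)=\Psi'(0)=0$, and $\Psi''(X)\ge cn^2$ for $|X|\le\frac1{n-5}$. Hence $\Psi(Y/f^2)\ge c\min(Y^2,|Y|)$ on $\Sigma$. Using also $\lambda\le C$ and $f^2=h+o(n)$ on $\Sigma$, we deduce from \eqref{eq:small} that
\begin{equation}\label{eq:small2}
\int_\Sigma|Y|=o(\lambda),\qquad\int_\Sigma\big||z|^2+|\nabla\vp|^2-f^2|\vp|^2\big|=o(\lambda).
\end{equation}

\textsc{Step 2: $\vp$ is close to a non-zero constant.}
Apply Lemma \ref{le:join}(d) again, now with $\gamma$ increasing linearly from $0$ to $\frac\pi2$ on $[1/\sqrt n,4/\sqrt n]$. Then $F_\gamma^2\le Cn$ on $\Sigma_4$, and $F_\gamma^2\le\frac23n$ elsewhere. By \eqref{eq:fail},
\[
\frac hn\lambda^2\le\int WF_\gamma^2|\vp|^2\le Cn\int_{\Sigma_4}|\vp|^2+\frac23\lambda^2.
\]
Thus $n\int_\Sigma|\vp|^2\ge c\lambda^2$.

The coordinates $(\xi,\vt\zeta)$ identify $\Sigma$ with $\S^{n-5}\times B^4_{2R/\sqrt n}$. The metric and the volume element are comparable to the product ones, uniformly in $n$. The first non-zero Neumann eigenvalue of the product is at least $cn$. So the Poincar\'e inequality and \eqref{eq:small} give a vector $b\in\R^{n+1}$ with
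\begin{equation}\label{eq:b}
n\int_\Sigma|\vp-b|^2=o(\lambda^2),\qquad\text{and hence}\qquad\sqrt n\,|b|\ge c\lambda.
\end{equation}

\textsc{Step 3: the contradiction.}
Let $0\le\chi\le1$ equal $1$ on $\Sigma_R$, vanish outside $\Sigma$, and satisfy $|\nabla\chi|\le C\sqrt n$. Put
\[
Z:=\sqrt n\,\frac b{|b|}\cdot u,\qquad\psi:=\chi\,\frac Z{1+|Z|}.
\]
Then $|\psi|\le1$. The bound on the operator norm of $\nabla u$ gives $|\nabla\psi|\le C\sqrt n$. It also shows that the vector $U:=\sum_i\partial_i\psi\,\partial_iu$ satisfies $|U|\le C\sqrt n$.

Test \eqref{eq:EL} with $\psi\vp$, and use $2u\cdot\vp=-|\vp|^2$ and $Y=|z|^2+|\nabla\vp|^2+2\nabla u\cdot\nabla\vp$. By \eqref{eq:small2},
\[
2\int W\vp\cdot U=\int W\psi\big(|z|^2+|\nabla\vp|^2-f^2|\vp|^2-Y\big)=o(\lambda).
\]
By \eqref{eq:b}, it follows that $\int Wb\cdot U=o(\lambda)$. On the other hand, testing \eqref{eq:EL} with $\psi b$ and using Lemma \ref{le:join}(c) gives
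\[
\int Wb\cdot U=\frac{|b|}{\sqrt n}\int Wf^2\chi\frac{Z^2}{1+|Z|}\ge c\sqrt n\,|b|\ge c\lambda.
\]
This is a contradiction.
\end{proof}

\subsection{Construction of the join}
\begin{proof}[Proof of Lemma \ref{le:join}]
\textsc{Step 1: existence and the bound $g\le\vt$.}
We minimize $\cE(\gamma):=\int F_\gamma^p$ over $\gamma\in W^{1,p}_{\rm loc}(0,\frac\pi2)$. Replacing $\gamma$ by $\arcsin|\sin\gamma|$ does not change $F_\gamma$. So the direct method gives a minimizer $g$ with values in $[0,\frac\pi2]$, and
\[
\cE(g)\le\cE(\vt)=(n+4)^{p/2}.
\]
Since $F_\gamma^2\ge8$, the Lagrangian is smooth and non-degenerate, and $g$ is smooth on $(0,\frac\pi2)$. It solves
\[
(\mu Wg')'=\mu W\Big(\frac8{\sin^2\vt}-\frac{n-5}{\cos^2\vt}\Big)\sin g\cos g.
\]
Consequently, for $0<\vt<\frac\pi2$,
\begin{equation}\label{eq:ground}
\begin{split}
-\dv(W\nabla\cos g)&=W\Big(f^2-\frac{n-5}{\cos^2\vt}\Big)\cos g,\\
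-\dv(W\nabla\sin g)&=W\Big(f^2-\frac8{\sin^2\vt}\Big)\sin g.
\end{split}
\end{equation}
These equations say that $u$ solves \eqref{eq:EL} in that region.

Let $\bar g:=\max(g,\vt)$. We have $\cE(\bar g)+\cE(\min(g,\vt))=\cE(g)+\cE(\vt)$, so $\cE(\bar g)\le\cE(\vt)$. By Jensen's inequality, $\int F_{\bar g}^2\le n+4$. The map $(\xi\cos\bar g,\zeta\sin\bar g)$ lies in $W^{1,2}$, and it has unit length and zero mean. The Poincar\'e inequality on $\S^{n-1}$, applied to this map, gives
\[
n-1\le\int F_{\bar g}^2-5\int\frac{\sin^2\bar g}{\sin^2\vt}\le n+4-5\int\frac{\sin^2\bar g}{\sin^2\vt}.
\]
This forces $\bar g=\vt$, that is, $g\le\vt$. In particular,
\begin{equation}\label{eq:fbounds}
g'^2+n-5\le f^2\le g'^2+\frac{n-5}{\cos^2\vt}+8.
\end{equation}

\textsc{Step 2: proof of (b) and (a).}
In this step the constants depend on $R$. Fix $0<\vt_1\le R/\sqrt n$. Replace $g$ on $(0,\vt_1)$ by $\gamma=g(\vt_1)\vt/\vt_1$, for which $F_\gamma^2\le n+C$. On this interval $\mu$ is comparable to $\vt^3$, so minimality gives
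\begin{equation}\label{eq:dyadic}
\int_{\vt_1/2}^{\vt_1}f^p\,d\vt\le Cn^{p/2}\vt_1.
\end{equation}
Hence $f^2\le n+C$ at some point of $[\vt_1/2,\vt_1]$, and $g'^2\le C$ there by \eqref{eq:fbounds}. At that point, the quantity $M:=\mu f^p(1-pg'^2/f^2)$ is bounded by $Cn^{p/2}\vt_1^3$ in absolute value. The Euler--Lagrange equation gives
\[
M'=\mu f^p\Big(3\cot\vt-(n-5)\tan\vt+\frac p{f^2}\Big((n-5)\frac{\cos^2g}{\cos^2\vt}\tan\vt-8\frac{\sin^2g}{\sin^2\vt}\cot\vt\Big)\Big).
\]
Thus $|M'|\le C\mu f^p/\vt$, and \eqref{eq:dyadic} yields
\[
f^p\,\big|1-pg'^2/f^2\big|\le Cn^{p/2}\quad\text{at }\vt_1.
\]
If $pg'^2\ge2f^2$ at $\vt_1$, this gives $f^2\le n+C$. Otherwise \eqref{eq:fbounds} gives $(1-\frac2p)f^2\le n+C$, with the same conclusion. So $|g'|\le C$ on $\Sigma_R$. The operator norm of $\nabla u$ is at most $\max(|g'|,1/\cos\vt,\sqrt8)$, and (b) follows.

The set $\{\vt=0\}$ has codimension $4$, and $\nabla u$ is bounded near it. The set $\{\vt=\frac\pi2\}$ has codimension $n-4>p$, hence zero $p$-capacity. Cutting off near these two sets shows that $u$ is a weak solution on all of $\S^{n-1}$, which proves (a). In the same way, the first equation of \eqref{eq:ground} holds weakly across $\{\vt=0\}$.

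\textsc{Step 3: proof of (c).}
By Step 2, a subsequence of $\sqrt n\,g(r/\sqrt n)$ converges locally uniformly to a function $G(r)$. We use $f^2\ge(n-5)\cos^2g/\cos^2\vt$, part (a) and Fatou's lemma to get
\[
\int_0^\infty e^{(r^2-G^2-5)/2}\cdot\frac12r^3e^{-r^2/2}\,dr\le\liminf\int(f^2/n)^{p/2}\le e^2.
\]
Thus $G\not\equiv0$, and $n\int_{\Sigma_R}\sin^2g\ge c$ for some fixed $R\ge4$. It also follows that $g>0$ on $(0,\frac\pi2)$. Indeed, at an interior zero we would have $g'=0$, and ODE uniqueness would give $g\equiv0$.

Write a unit vector as $e=(e',e'')\in\R^{n-4}\times\R^5$. Then
\[
Z=\sqrt n\,(e'\cdot\xi)\cos g+\sqrt n\,(e''\cdot V)\sin g.
\]
The two summands are orthogonal in $L^2(\Sigma_R)$. The mean of $(e'\cdot\xi)^2$ is $|e'|^2/(n-4)$. The mean of $(e''\cdot V)^2$ is at least $c|e''|^2$, because the components of $V$ are linearly independent. Hence $\int_{\Sigma_R}Z^2\ge c$. The mean of $(e'\cdot\xi)^4$ is at most $C/n^2$, and $\sqrt n\sin g\le R$ on $\Sigma_R$, so $\int_{\Sigma_R}Z^4\le C$. Now (c) follows from
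\[
\Big(\int_{\Sigma_R}Z^2\Big)^2\le\int_{\Sigma_R}\frac{Z^2}{1+|Z|}\ \int_{\Sigma_R}Z^2(1+|Z|).
\]

\textsc{Step 4: proof of (d).}
Since $\{\vt=\frac\pi2\}$ has zero $p$-capacity and $f\in L^p$, we may assume that $\vp$ vanishes near this set. Suppose that a Lipschitz function $\rho>0$ solves $-\dv(W\nabla\rho)=W(f^2-Q)\rho$ near the support of $\phi$. Testing with $|\phi|^2/\rho$ gives
\[
\cL(\phi)+\int WQ|\phi|^2=\int W|\nabla\phi-\phi\otimes\nabla\log\rho|^2.
\]
By \eqref{eq:ground}, this applies to $(\rho,\phi)=(\cos g,\vp\cos\gamma)$ and to $(\rho,\phi)=(\sin g,\vp\sin\gamma)$. Add the two identities and use
\[
\cL(\vp\cos\gamma)+\cL(\vp\sin\gamma)=\cL(\vp)+\int W\gamma'^2|\vp|^2.
\]
Discarding non-negative terms on the right, we obtain (d).
\end{proof}

This completes the proof of Theorem \ref{th:threshold}. We end with the questions that our results leave undecided.

\begin{openproblem}\label{op}\leavevmode
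\begin{enumerate}[label=(\roman*)]
\item Are minimizers $B^3\to\S^3$ regular for all $1<p<\frac{10}9$?
\item Are minimizers $B^6\to\S^6$ regular for all $2<p\le\frac83$?
\item Let $s(n)$ be the largest number such that minimizers $B^n\to\S^n$ are regular for all $p>n-s(n)$. For large $n$ we have shown that $4-\frac4n\le s(n)\le(2-\delta)\sqrt n$. Is $s(n)$ unbounded?
\end{enumerate}
\end{openproblem}

\end{document}
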